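# Universal compressibility correction to the instability of vortex arrays in superfluid shear flows

Claude

*Autonomous unpublished manuscript*

**Two superflows sliding past each other are separated by a row of quantized vortices, whose break-up is the superfluid counterpart of the Kelvin–Helmholtz instability [1–3]. Existing analytical growth rates for this process treat the fluid as incompressible [4–6], although experiments reach velocity jumps $\Delta v$ of up to 0.7 times the sound speed $c$ [3]. Here, we derive the dispersion relation of a circular vortex array to second order in the Mach number, in closed form, for any equation of state and any enclosed circulation. For a long array between counter-propagating flows, every parameter of the vortex core cancels, and the maximum growth rate is the point-vortex value times $1-\frac{5}{32}(\Delta v/c)^2$. The same coefficient therefore applies to bosonic and fermionic superfluids, provided their cores respond adiabatically. At long wavelengths the spectrum reproduces Landau's result for a compressible vortex sheet [7], which extends the correspondence between vortex arrays and classical shear layers beyond incompressible flow. We also find that compressibility moves the marginal vortex heptagon to the stable side. These results give a parameter-free reference against which dissipative effects can be measured.**

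---

A regular row of identical vortices is a discrete version of a shear layer, and it inherits the instability of that layer. For vortices of circulation $2\pi\kappa$ and spacing $d_v$, the velocity jump is $\Delta v=2\pi\kappa/d_v$. Here $\kappa=\hbar/M$, and $M$ is the mass of a boson or of a fermion pair. In the point-vortex model (PVM), a perturbation of wavenumber $k$ grows at the rate [4,5]

$$
\sigma_{\rm PVM}=\tfrac12 k\,\Delta v\,(1-x),\qquad x=\frac{kd_v}{2\pi}. \tag{1}
$$

Following numerical studies of Bose condensates [1,2], Hernández-Rajkov *et al.* [3] created such an array in an annular $^6$Li superfluid. They observed the shape of Eq. (1), and the quadratic scaling of its maximum with $\Delta v$, across the BEC–BCS crossover.

The magnitude of the rate is less well understood. The measured values lie below Eq. (1), by a factor of roughly three [3,6], whereas recent microscopic fermionic calculations lie above it [8]. Gross–Pitaevskii (GP) simulations follow Eq. (1) at small $\Delta v$ and depart from it at larger $\Delta v$, a trend so far described through a fitted shear-layer width [2,3]. The most complete analytical theory, by Caldara *et al.* [6], adds walls, mutual friction and a core mass to the PVM, but keeps the bulk fluid incompressible.

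Compressible corrections to vortex motion have been studied in other settings. Llewellyn Smith, Chu and Hu [9] obtained equations of motion for classical point vortices at second order in the Mach number and applied them to vortex pairs. Corrections to the speed of steady pairs and vortex streets are known [10,11], and the stability of a compressible row of smooth vortices has been computed numerically [12]. For the GP equation, the first correction to the PVM has been rigorously expressed through the solution of a wave equation [13]. To our knowledge, the corresponding correction to the spectrum of a vortex row or necklace has not been obtained.

We consider a two-dimensional, Galilean-invariant superfluid at zero temperature, with mass density $\rho$. We assume that the vortex cores have a size of order $\xi=\kappa/c$ and follow the surrounding flow adiabatically, without dissipation. A necklace of $N$ vortices has radius $R_0$ and lies in an annulus $R_i<r<R_e$, with winding number $w$ around the inner wall. The velocity jump is $\Delta v=\kappa N/R_0$, and we expand in $\mathcal M=\Delta v/c$. We treat the modes $2\le m\le N/2$, where $m=kR_0$, in the limit of remote walls,

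$$
\delta_w\equiv\max(R_i/R_0,\;R_0/R_e)^{2m-2}\ll1 .
$$

In the geometry of Ref. [3], $\delta_w\simeq0.007$ for $m=6$.

At order $\mathcal M^2$ the core enters through a single length $\epsilon$. It is defined by writing the mass missing within a distance $r\gg\xi$ of an isolated vortex as $(\pi\rho\kappa^2/c^2)\ln(r/\epsilon)$. To state the result, we introduce

$$
\Omega=w+\frac{N-1}{2},\qquad \lambda=\frac{m(N-m)}{2},\qquad \nu=\lambda-2\Omega ,
$$

where $\Omega$ is the PVM precession frequency in units of $\kappa/R_0^2$. We also need the finite sums

$$
g_n=\sum_{j=1}^{N-1}\cos\frac{2\pi nj}{N}\,\ln\!\Big(2\sin\frac{\pi j}{N}\Big),
$$

$$
G=\frac{g_{m+1}+g_{m-1}}{2}-g_1-\frac N2,\qquad
\mathcal L=\ln\frac{R_0}{\epsilon}-g_1-\frac N2 .
$$

Our main result is the dispersion relation (Methods)

$$
\sigma_m^2=\frac{\kappa^2}{R_0^4}\left[\lambda\nu-\frac{\kappa^2}{2c^2R_0^2}\,\mathcal D\right], \tag{2}
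$$

$$
\mathcal D=\lambda\nu\left(N^2-3\lambda-3\Omega+2\Omega\mathcal L\right)
+6\Omega(\lambda-\Omega)^2G+\lambda\Omega\left(\frac{N^2-1}{2}-\Omega\right). \tag{3}
$$

The first term in Eq. (2) is the classical polygon spectrum [4,5]. The second is the complete correction of order $\mathcal M^2$. The derivation is a matched asymptotic expansion. By power counting, the omitted terms are of order $\mathcal M^4$ up to logarithms, but we do not claim a rigorous bound on them.

The core length appears in Eq. (3) only through the product $\Omega\mathcal L$. For the symmetric counterflow of the experiment, $w=-N/2$ and $\Omega=-1/2$, so this product is negligible compared with $N^2$ in a long array. Taking $N\to\infty$ at fixed $x=m/N$ gives

$$
\boxed{\;\sigma=\sigma_{\rm PVM}\left\{1-\frac{\Delta v^2}{4c^2}\Big[1-\frac32\,x(1-x)\Big]\right\}.\;} \tag{4}
$$

Compressibility slows down every mode. The fastest one is still the pairing mode $x=1/2$, with

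$$
\boxed{\;\sigma^*=\frac{M\Delta v^2}{8\hbar}\left[1-\frac{5}{32}\,\frac{\Delta v^2}{c^2}\right].\;} \tag{5}
$$

Equations (4) and (5) contain neither the core size nor a logarithm of $\mathcal M$, and the equation of state enters only through $c$. This is not true of vortex motion in general, where corrections of order $\mathcal M^2\ln\mathcal M$ occur [9], reflecting the logarithmic vortex mass [14,15].

The cancellation has a simple origin. The core adds to the energy a term proportional to the sum of the squared vortex velocities. In a straight row, this term takes the same value for longitudinal and transverse displacements of equal size. The PVM energy takes opposite values for them, and $\sigma^2$ is proportional to the product of the two stiffnesses. Their first-order changes therefore cancel. Consistently, expanding the massive-vortex rate of Ref. [6] shows that a core mass of order $\rho\xi^2$ first contributes at order $\mathcal M^4$. The leading correction comes instead from compression of the fluid *between* the vortices, which no core mass reproduces.

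Equation (4) also sharpens the link to classical hydrodynamics. A compressible vortex sheet between streams $\pm U$, with $U=\Delta v/2$, has [7]

$$
\sigma^2=k^2c^2\Big[\sqrt{1+4U^2/c^2}-1-U^2/c^2\Big],
$$

so that $\sigma\simeq kU(1-U^2/c^2)$. This is exactly the $x\to0$ limit of Eq. (4), although the sheet result plays no part in our derivation. The discreteness of the vorticity weakens the correction at shorter wavelengths, down to $5/8$ of the sheet value at the pairing mode.

Necklaces of experimental size are already close to the long-array limit. We write the rate of the mode $m=N/2$ as its incompressible value times $1-C\mathcal M^2$. For $w=-N/2$, Eq. (3) gives the following values.

| $N$ | $C$ | $C$ for $R_0=27.5\ \mu$m, $\epsilon=0.1$–$1\ \mu$m |
|---|---|---|
| 8 | $[46.3-\ln(R_0/\epsilon)]/256$ | 0.159–0.168 |
| 12 | $[96.4-\ln(R_0/\epsilon)]/576$ | 0.158–0.162 |
| $\infty$ | $5/32$ | 0.156 |

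At $\Delta v=0.7c$ the rate is thus reduced by about 8%. The sign agrees with the slower-than-quadratic growth seen in GP calculations [2,3], although we have not made a point-by-point comparison. The leading compressibility correction is too small to explain the measured suppression, and its sign is opposite to the enhancement reported in Ref. [8]. Neither discrepancy is resolved here, but this correction is excluded as the cause of either.

Equation (2) also applies when the PVM rate vanishes. For Thomson's heptagon ($N=7$, $w=0$), the mode $m=3$ has $\nu=0$, and incompressible stability is decided only by nonlinear terms [16]. In this case $\mathcal D\simeq115.9$ is positive. The marginal mode becomes an oscillation of frequency $7.6\,\kappa^2/(cR_0^3)$, again independently of the core. This statement concerns an unbounded fluid, and it does not cover the slower evolution driven by sound emission.

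In summary, the universality of the superfluid shear instability persists one order beyond the point-vortex limit. Two consequences can be tested without an absolute calibration of the rates. The local scaling exponent is $d\ln\sigma^*/d\ln\Delta v=2-\frac{5}{16}\mathcal M^2$, and the normalized spectrum is $\sigma/\sigma^*=4x(1-x)[1-\frac{3}{32}(1-2x)^2\mathcal M^2]$. Deviations from these laws at small $\mathcal M$ would point to effects outside our assumptions, such as mutual friction, low-lying Andreev states or the finite thickness of the cloud. The Hamiltonian derived below holds for arbitrary well-separated configurations, so it can also be applied to the subsequent clustering of the vortices.

## Methods

### Hydrodynamic action

We set $\rho=\kappa=R_0=1$. Let $\phi$ be the velocity potential, $\mu$ the chemical potential per unit mass and $P(\mu)$ the pressure, so that $P'=1$ and $P''=1/c^2$. Away from the cores, the Lagrangian density is [17]

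$$
P(\mu-B)=P(\mu)-B+\frac{B^2}{2c^2}+\dots,\qquad B=\partial_t\phi+\tfrac12|\nabla\phi|^2 . \tag{6}
$$

For vortex-driven motion, $|\nabla\phi|/c$ and $\xi\nabla$ are of order $\mathcal M$, while $(\xi/c)\partial_t$ is of order $\mathcal M^2$. The omitted terms include $B^3/c^4$ and quantum-pressure terms such as $\xi^2|\nabla B|^2/c^2$. They are of order $\mathcal M^4$ or smaller relative to $B$.

Consider vortices of charges $n_j$ at $z_j=x_j+iy_j$ in the plane. For given trajectories, the action of the term $-B$ is stationary at $\phi=\sum_jn_j\arg(z-z_j)$. There it reduces to the PVM Lagrangian

$$
L_0=-\pi\sum_jn_j(x_j\dot y_j-y_j\dot x_j)-H_0,\qquad
H_0=-\pi\sum_{j\ne l}n_jn_l\ln|z_j-z_l| .
$$

Its equations of motion are $\dot z_j=i\bar u_j$, with $u_j=\sum_{l\neq j}n_l/(z_j-z_l)$. Because the leading action is stationary, the $O(c^{-2})$ change of $\phi$ affects it only at order $c^{-4}$. The first correction is therefore the $B^2$ term evaluated on the incompressible potential, together with the contribution of the cores.

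### Matching to the vortex cores

We treat the cores as in the effective theory of vortex lines [18]. Around each vortex we cut out a disc of radius $r_c$, with $\xi\ll r_c\ll d_v$. By adiabaticity, the disc contributes a local function of the smooth part $\phi_j$ of the potential at its centre. Up to order $\mathcal M^2$, Galilean and rotational invariance allow only two scalars,

$$
B_j=\partial_t\phi_j+\tfrac12|\nabla\phi_j|^2\qquad\text{and}\qquad|\mathbf V_j|^2,
$$

where $\mathbf V_j=\dot{\mathbf r}_j-\nabla\phi_j$ is the slip velocity. The local strain is traceless, so it first enters at order $\mathcal M^4$. The correction from the disc is thus

$$
\text{const}+M_dB_j+\tfrac12m_c|\mathbf V_j|^2 ,
$$

with some coefficient $m_c$.

A uniform $B_j$ is equivalent to lowering $\mu$ by $B_j$, and $\partial L/\partial\mu$ is the mass. Hence $M_d$ is the mass missing from the disc, $M_d=(\pi/c^2)\ln(r_c/\epsilon)$. Near a unit vortex, the angular average of $B^2$ is

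$$
\frac{1}{4r^4}+\frac{B_j+\frac12|\mathbf V_j|^2}{r^2}+O(1).
$$

Adding $M_dB_j$ to the outer integral therefore amounts to moving its cutoff from $r_c$ to $\epsilon$. Up to a constant and terms quadratic in the slip, the complete correction is

$$
L_1=\frac{1}{2c^2}\int_{|z-z_j|>\epsilon}B^2\,d^2r , \tag{7}
$$

where terms that vanish with the cutoff are dropped. The matching radius has cancelled.

### Vortex Hamiltonian

We remove the velocities from $L_1$ by a change of coordinates, a standard step in post-Newtonian mechanics [19]. Expanding in the slip gives

$$
L_1=L_1|_{\mathbf V=0}+\sum_j\mathbf p_j\cdot\mathbf V_j+O(V^2/c^2),\qquad
\mathbf p_j=\frac{\partial L_1}{\partial\dot{\mathbf r}_j}\bigg|_{\mathbf V=0}.
$$

On solutions $\mathbf V_j=O(c^{-2})$, so the quadratic terms, including $m_c$, change the equations of motion only at order $c^{-4}$. Since $\delta L_0/\delta\mathbf r_j=2\pi n_j\,\hat{\mathbf z}\times\mathbf V_j$, the linear term is absorbed into $L_0$ by using the positions

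$$
\tilde{\mathbf r}_j=\mathbf r_j+\frac{\hat{\mathbf z}\times\mathbf p_j}{2\pi n_j}. \tag{8}
$$

These positions have the PVM Poisson brackets, and their Hamiltonian is $H=H_0-L_1|_{\mathbf V=0}$. The integral (7) can be done exactly (Supplemental Information):

$$
H=H_0-\frac{\pi S}{2c^2},\qquad
S=-3D+\sum_jn_j^2\big(|u_j|^2-{\rm Re}\,h_j\big)+2Y-\frac Z2 . \tag{9}
$$

Here $\ell_{jl}=\ln|z_j-z_l|$ for $j\neq l$, $\ell_{jj}=\ln\epsilon$, and

$$
h_j=\sum_{l\ne j}\frac{n_l\bar u_l}{z_j-z_l},\qquad
\beta_j=|u_j|^2+{\rm Re}\,h_j,\qquad \Psi_j=\sum_ln_l\ell_{jl},
$$

$$
D=\sum_{j,l}n_jn_lu_j\bar u_l\ell_{jl},\qquad
Y=\sum_jn_j\beta_j\Psi_j,\qquad
Z={\rm Re}\sum_{j\ne l}n_jn_l\bar u_j\bar u_l\,\frac{\bar z_j-\bar z_l}{z_j-z_l}.
$$

We also define $E=\sum_jn_j^2|u_j|^2$. Antisymmetry of $1/(z_j-z_l)$ gives the sum rules $\sum_jn_ju_j=0$ and $\sum_jn_j(|u_j|^2+h_j)=0$.

### Annular geometry

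The perturbation of $\phi$ in mode $m$ decays at least as fast as $r^m$ inwards and $r^{-m}$ outwards. Image vortices and the truncation of Eq. (7) at the walls therefore change the second variation of $L_1$ by $O(\delta_w)$, which we neglect. The effect of the walls on $L_0$ is known [6] and can be added separately.

With remote walls, the inner circulation is equivalent to a charge $n_0=w$ at the origin, with cutoff $\ell_{00}=\ln R_i$. For $2\le m\le N-2$, its velocity $u_0$ is of second order in the displacements. The coefficient of $u_0$ in Eq. (9) vanishes on the regular polygon by symmetry, so we may set $u_0=0$.

Conservation of the total mass involves only the $m=0$ sector. For the other modes it amounts to a constant shift of $B$, which adds to $L_1$ a multiple of $L_0$ and leaves the motion unchanged.

From now on, sums run over the necklace. We define $\Theta=-{\rm Re}\,h_0$, so that the second sum rule reads $\sum_j\beta_j=w\Theta$. Then

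$$
S=-3D+2E+(w^2-w)\Theta+2Y-\frac Z2,\qquad Y=\sum_j\beta_j(\Psi_j-\Psi_0). \tag{10}
$$

### Stability of the necklace

Take first a polygon of unit radius in the coordinates (8), and write $\tilde z_j=e^{2\pi ij/N}e^{s_j+i\theta_j}$. The real displacements $s_j$ and $\theta_j$ have wavenumbers $\pm m$, and $\langle\cdot\rangle$ denotes the average over $j$. The quadratic Hamiltonian in the co-rotating frame is the second variation of $H$ at fixed $\sum_j|\tilde z_j|^2$. This constraint adds a uniform second-order shift $\langle s\rangle=-\langle s^2\rangle$.

Each function $X$ appearing in Eq. (10) expands as

$$
X/N=X_0+X_\theta\langle\theta^2\rangle+X_s\langle s^2\rangle+\text{mixed term}. \tag{11}
$$

Similarly, $H/\pi N=\text{const}+A\langle\theta^2\rangle-A'\langle s^2\rangle+\text{mixed term}$, with

$$
A=\lambda-\frac{S_\theta}{2c^2},\qquad A'=\nu+\frac{S_s}{2c^2}.
$$

The Hamiltonian is invariant under the reflection $s_j\to s_{-j}$, $\theta_j\to-\theta_{-j}$. The mixed term is therefore given by an antisymmetric circulant matrix, whose eigenvalue $i\gamma$ is imaginary. With the kinetic term $-2\pi\sum_js_j\dot\theta_j$, the Fourier amplitudes obey

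$$
\dot\theta=A's+i\gamma\theta,\qquad \dot s=A\theta+i\gamma s .
$$

The exponents are $i\gamma\pm\sigma_m$, with $\sigma_m^2=AA'$. The mixed term thus produces only a drift of the pattern, with $\gamma=O(c^{-2})$.

Define $\Delta[X]=\nu X_\theta-\lambda X_s$. Restoring the radius $\tilde R$ of the polygon in the coordinates (8), we have

$$
\sigma_m^2=\frac{\lambda\nu}{\tilde R^4}-\frac{\Delta[S]}{2c^2}. \tag{12}
$$

Let $\bar g=(g_{m+1}+g_{m-1})/2$ and $K=\ln(N\epsilon)-w\ln R_i$. In the Supplemental Information we show that

$$
\begin{aligned}
\Delta[S]={}&\lambda\nu\big[N^2-3\lambda-(2N+3)\Omega-6\Omega(\ln\epsilon+g_1)+4wK\big]\\
&+6\Omega(\bar g-g_1)(\lambda-\Omega)^2+\lambda\Omega\Big(\frac{N^2-1}{2}-\Omega\Big)-3N\Omega^3,
\end{aligned} \tag{13}
$$

and that a necklace of physical radius 1 has

$$
\tilde R^2=1-\frac{\Pi}{2c^2},\qquad \Pi=2wK+N\Omega-2\Omega(\ln\epsilon+g_1). \tag{14}
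$$

Equation (12) then takes the form (2), with $\mathcal D=\Delta[S]-2\lambda\nu\Pi$. The constant $K$ cancels, and with it the inner radius. Substituting $\bar g-g_1=G+N/2$, $\ln\epsilon+g_1=-\mathcal L-N/2$ and $(\lambda-\Omega)^2=\lambda\nu+\Omega^2$ gives Eq. (3).

### Long-array limit

Gauss's digamma theorem gives, for $0<n<N$,

$$
g_n=\ln N+\gamma_E+\tfrac12\big[\psi(n/N)+\psi(1-n/N)\big], \tag{15}
$$

where $\psi$ is the digamma function and $\gamma_E$ is Euler's constant. It follows that $g_1+N/2=\ln N+O(N^{-2})$. At fixed $x$ and $d_v/\epsilon$, the quantity $G$ stays bounded and $\mathcal L\to\ln(d_v/2\pi\epsilon)$. For $\Omega=-1/2$, Eq. (3) becomes

$$
\frac{\mathcal D}{\lambda\nu}=N^2\Big[1-\frac32x(1-x)\Big]-\mathcal L+O(1).
$$

The relative change of $\sigma_m$ is $-\mathcal M^2\mathcal D/(4N^2\lambda\nu)$. This gives Eq. (4), with curvature corrections of order $N^{-2}$.

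## Data availability

No experiments or simulations were performed. All numerical values follow from the formulas given here.

---

# Supplemental Information

## Analytical Methods

### Evaluation of the compression integral

At zero slip, $B=\frac12|f|^2-{\rm Re}\,h$, where

$$
f=\sum_j\frac{n_j}{z-z_j},\qquad h=\sum_j\frac{n_j\bar u_j}{z-z_j}.
$$

Therefore

$$
B^2=\tfrac14|f^2|^2-{\rm Re}\,(fh\,\bar f)+\tfrac12|h|^2+\tfrac12{\rm Re}\,h^2 . \tag{S.1}
$$

The products $f^2$, $fh$ and $h^2$ are rational and vanish at infinity, so each equals the sum of its principal parts:

$$
f^2=\sum_j\Big[\frac{n_j^2}{(z-z_j)^2}+\frac{2n_ju_j}{z-z_j}\Big],
$$

$$
fh=\sum_j\Big[\frac{n_j^2\bar u_j}{(z-z_j)^2}+\frac{n_j(|u_j|^2+h_j)}{z-z_j}\Big],\qquad
h^2=\sum_j\Big[\frac{n_j^2\bar u_j^2}{(z-z_j)^2}+\frac{2n_j\bar u_jh_j}{z-z_j}\Big].
$$

We integrate over a disc of radius $R\to\infty$ with the cores removed. The basic integrals are

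$$
\int\frac{d^2r}{(z-z_j)(\bar z-\bar z_l)}=2\pi(\ln R-\ell_{jl}),\qquad
\int\frac{d^2r}{z-z_j}=-\pi\bar z_j .
$$

Differentiating with respect to $z_j$ and $\bar z_l$ gives, for $j\ne l$,

$$
\int\frac{d^2r}{(z-z_j)^2(\bar z-\bar z_l)}=-\frac{\pi}{z_j-z_l},\qquad
\int\frac{d^2r}{(z-z_j)^2(\bar z-\bar z_l)^2}=0,\qquad
\int\frac{d^2r}{(z-z_j)^2}=0 .
$$

For $j=l$, the first of these vanishes by angular integration and the second is a constant. The sum rules remove $\ln R$, and we obtain

$$
\begin{aligned}
\int|f^2|^2&=\text{const}-8\pi D-4\pi\sum_jn_j^2\,{\rm Re}\,h_j, &\qquad \int|h|^2&=-2\pi D,\\
{\rm Re}\int fh\,\bar f&=-2\pi Y-\pi E, & {\rm Re}\int h^2&=-\pi Z .
\end{aligned} \tag{S.2}
$$

Inserting these in Eq. (S.1) gives $\int B^2=\text{const}+\pi S$, which is Eq. (9).

### Second variation on the necklace

We drop the tildes. Since mixed terms are not needed, we treat angular ($s=0$) and radial ($\theta=0$) displacements separately. Define

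$$
\vartheta_{jl}=\frac{2\pi(j-l)}{N},\qquad t_{jl}=\tfrac12\cot\frac{\vartheta_{jl}}2,\qquad e_{jl}=\frac{1}{4\sin^2(\vartheta_{jl}/2)} .
$$

These satisfy $t^2=e-\frac14$, $e\cos\vartheta=e-\frac12$ and $t\sin\vartheta=\frac12(1+\cos\vartheta)$. For a real pattern $y_j$ of wavenumbers $\pm m$, write $y_{jl}=y_j-y_l$. The standard trigonometric sums are

$$
\sum_{l\neq j}e_{jl}y_{jl}=\lambda y_j,\qquad
\Big\langle\Big(\sum_{l\ne j}t_{jl}y_l\Big)^2\Big\rangle=q^2\langle y^2\rangle,\qquad q^2=\frac{N^2}{4}-2\lambda,
$$

$$
\sum_{j,l}y_{jl}^2=2N^2\langle y^2\rangle,\qquad \sum_{j,l}y_{jl}^2\cos\vartheta_{jl}=0 .
$$

The last identity uses $m\ne\pm1$.

With $\eta_{jl}=\ln(z_j/z_l)$, let

$$
a_j=z_ju_j=\Omega+\tfrac12\sum_{l\ne j}\coth\frac{\eta_{jl}}2,\qquad
\chi_j=\sum_{l\ne j}\ln\Big|2\sinh\frac{\eta_{jl}}2\Big| .
$$

Then $\langle a\rangle=\Omega$ exactly. To first order, $\delta a_j=\lambda(s_j+i\theta_j)$ and $\delta\chi_j=-\sum_lt_{jl}\theta_l$. To second order, $\langle\chi\rangle=\ln N+\lambda\langle s^2-\theta^2\rangle$. In particular,

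$$
H_0/\pi N=-\langle\chi\rangle-2\Omega\langle s\rangle=\text{const}+\lambda\langle\theta^2\rangle-\nu\langle s^2\rangle ,
$$

as used in the Methods. Below we list the coefficients $(X_0,X_\theta,X_s)$ of Eq. (11) for each term of $S$.

*The terms $\Theta$ and $E$.* We have $\Theta=\sum_je^{-2s_j}{\rm Re}\,a_j$ and $E=\sum_je^{-2s_j}|a_j|^2$. Using $\langle s\rangle=-\langle s^2\rangle$,

$$
\Theta:\ (\Omega,\ 0,\ -2\nu),\qquad\quad E:\ (\Omega^2,\ \lambda^2,\ \nu^2). \tag{S.3}
$$

*The term $Z$.* Put $\alpha_j=\bar a_je^{-s_j}$ and $\tau_{jl}=\cot(\vartheta_{jl}/2+\theta_{jl}/2)\tanh(s_{jl}/2)$. Then, exactly,

$$
Z=-{\rm Re}\sum_{j\ne l}\alpha_j\alpha_l\,\frac{1+i\tau_{jl}}{1-i\tau_{jl}} .
$$

For angular displacements, $\tau=0$ and $\langle\alpha\rangle=\Omega$. For radial displacements, $\tau_{jl}\simeq t_{jl}s_{jl}$, $\alpha_j$ is real to first order, and $\langle\alpha\rangle=\Omega+(\frac32\Omega-\lambda)\langle s^2\rangle$. In both cases, to second order,

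$$
Z=-N^2\langle\alpha\rangle^2+N\,{\rm Re}\langle\alpha^2\rangle+2\Omega^2\sum_{j\neq l}t_{jl}^2s_{jl}^2 .
$$

The last sum equals $N(2\lambda-N/2)\langle s^2\rangle$, so

$$
Z:\ \big(-(N-1)\Omega^2,\ \ -\lambda^2,\ \ \nu^2+2N\Omega\nu+4\Omega^2\lambda\big). \tag{S.4}
$$

*The term $Y$.* The exact expressions are

$$
\Psi_j-\Psi_0=K+\big(\Omega-\tfrac12\big)s_j-\tfrac N2\langle s\rangle+\chi_j-\ln N,
$$

$$
h_j=\tfrac12\sum_{l\ne j}\bar a_le^{-2s_l}\Big(\coth\frac{\eta_{jl}}2-1\Big).
$$

The means are $\langle\beta\rangle=w\Theta/N$ and

$$
\langle\Psi-\Psi_0\rangle=K-\lambda\langle\theta^2\rangle+(\lambda-w+1)\langle s^2\rangle .
$$

For angular displacements, the first-order fluctuations are $\delta\Psi_j=-\sum_lt_{jl}\theta_l$ and $\delta\beta_j=\lambda\,\delta\Psi_j$. For radial displacements, they are $\delta\Psi_j=(\Omega-\frac12)s_j$, $\delta|u_j|^2=2\Omega(\lambda-\Omega)s_j$ and $\delta\,{\rm Re}\,h_j=(\Omega\lambda+\nu/2)s_j$. Adding the product of the means to the mean product of the fluctuations gives

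$$
\begin{aligned}
Y_0&=w\Omega K,\qquad Y_\theta=\lambda(q^2-w\Omega),\\
Y_s&=\big(\Omega-\tfrac12\big)\big[2\Omega\lambda+\big(\Omega+\tfrac12\big)\nu\big]+w\Omega(\lambda-w+1)-2w\nu K .
\end{aligned} \tag{S.5}
$$

*The term $D$.* Write $\bar u_j=e^{2\pi ij/N}v_j$, where $v_j=\bar a_je^{-s_j+i\theta_j}$. To first order, $\delta v_j=(\lambda-\Omega)(s_j-i\theta_j)$. The unperturbed matrix $\ell_{jl}$ is circulant, with eigenvalues $\ln\epsilon+g_n$. The mean of $v_j$ lies in the sector $n=1$, and its fluctuation is shared equally between $n=1\pm m$. With the logarithms held fixed, $D$ therefore equals

$$
(\ln\epsilon+g_1)E+N(\bar g-g_1)(\lambda-\Omega)^2\langle\theta^2+s^2\rangle .
$$

It remains to add $\sum_{j\neq l}{\rm Re}(\bar u_ju_l)\,\delta\ell_{jl}$. For angular displacements,

$$
\delta\ell_{jl}=t_{jl}\theta_{jl}-\tfrac12e_{jl}\theta_{jl}^2,\qquad
{\rm Re}(\bar u_ju_l)\simeq\Omega^2\cos\vartheta_{jl}+\Omega(\lambda-\Omega)\theta_{jl}\sin\vartheta_{jl}.
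$$

For radial displacements,

$$
\delta\ell_{jl}=\tfrac12(s_j+s_l)+\tfrac12e_{jl}s_{jl}^2,\qquad
{\rm Re}(\bar u_ju_l)\simeq\big[\Omega^2+\Omega(\lambda-\Omega)(s_j+s_l)\big]\cos\vartheta_{jl}.
$$

Writing $D=(\ln\epsilon+g_1)E+D'$ and performing the sums, we find $D'_0=0$ and

$$
\begin{aligned}
D'_\theta&=(\bar g-g_1)(\lambda-\Omega)^2-\Omega^2\big(\lambda-\tfrac N2\big)+N\Omega(\lambda-\Omega),\\
D'_s&=(\bar g-g_1)(\lambda-\Omega)^2+\Omega^2\big(\lambda-\tfrac N2\big)+\Omega^2-2\Omega(\lambda-\Omega).
\end{aligned} \tag{S.6}
$$

*Sum of the terms.* Using $\lambda-\nu=2\Omega$, Eqs. (S.3)–(S.6) give

$$
\begin{aligned}
\Delta[\Theta]&=2\lambda\nu,\qquad \Delta[E]=2\Omega\lambda\nu,\\
\Delta[Z]&=-2\lambda\nu\,(\lambda-\Omega+N\Omega+2\Omega^2)-8\lambda\Omega^3,\\
\Delta[Y]&=\lambda\nu\big(q^2-2w\Omega-3\Omega^2+\Omega+\tfrac14+2wK\big)-\lambda\Omega\big[4\Omega^2-2\Omega+w(w+N)\big],\\
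\Delta[D']&=-2\Omega(\bar g-g_1)(\lambda-\Omega)^2+\lambda\nu\,\Omega(N+2-2\Omega)+\lambda\Omega^2(1-2\Omega)+N\Omega^3 .
\end{aligned}
$$

We combine these with the weights in Eq. (10), and substitute $w=\Omega-(N-1)/2$ and $q^2=N^2/4-2\lambda$. The result is Eq. (13).

### Physical radius of the necklace

Let the regular polygon rotate at an arbitrary angular velocity $b$. Equation (8) gives $\tilde R^2=1-(\pi N)^{-1}\partial_bL_1$, evaluated at $b=\Omega$. The function $h$ is proportional to $b$, so Eq. (S.2) yields

$$
\partial_b\!\int B^2=-\frac2\Omega\int B\,{\rm Re}\,h=\frac{\pi}{\Omega}\,(2Y+E-2D-Z). \tag{S.7}
$$

With the unperturbed values found above, the right-hand side equals $\pi N\Pi$. This gives Eq. (14). The case $\Omega=0$ follows by continuity in $w$.

### Independent checks

The plane vortex sheet was discussed in the main text. Three further tests probe other terms of the calculation.

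*Translating pair.* Consider charges $\pm1$ at distance $d$, and let $\Lambda=\ln(d/\epsilon)$. Then $(D,Y,E,Z)=(-2\Lambda,-4\Lambda,2,-2)/d^2$ and $S=(1-2\Lambda)/d^2$. Equation (9) gives the speed

$$
\frac{1}{2\pi}\frac{\partial H}{\partial\tilde d}=\frac1{\tilde d}+\frac{1-\Lambda}{c^2d^3}.
$$

The analogue of Eq. (S.7) for translation gives $\tilde d=d+(1-\Lambda)/(c^2d)$. The speed is therefore $1/d$, with no correction at order $c^{-2}$, in agreement with Refs. [9,10].

*Translation invariance.* For $w=0$ and $m=1$, invariance under rigid translations requires $X_\theta=X_s$ for each of $E$, $Z$, $Y$ and $D$. In this case $\lambda=\Omega=-\nu$. The only sums that change when $m=1$ are multiplied by $\lambda-\Omega=0$, so Eqs. (S.3)–(S.6) still apply. They satisfy all four conditions.

*Circular vortex sheet.* Consider a continuous sheet at $r=1$, with azimuthal velocities $w_i/r$ inside and $w_e/r$ outside, where $w_i=w$ and $w_e=w+N$. For a perturbation $\varphi(r)e^{i(m\theta-\omega t)}$, let $F=r\varphi'/\varphi$. To order $c^{-2}$, the linearized Euler equations on each side give

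$$
rF'+F^2-m^2+\frac1{c^2}\Big[\frac{w_{i,e}^2}{r^2}F+r^2\Big(\omega-\frac{mw_{i,e}}{r^2}\Big)^2\Big]=0 .
$$

The solutions that decay away from the sheet have, at $r=1$,

$$
F_i=m-\frac1{c^2}\Big[\frac{\omega^2}{2m+2}-w_i\omega+\frac{m(m+1)w_i^2}{2m-2}\Big],
$$

$$
F_e=-m+\frac1{c^2}\Big[\frac{\omega^2}{2m-2}-w_e\omega+\frac{m(m-1)w_e^2}{2m+2}\Big].
$$

Continuity of displacement and pressure requires

$$
\frac{(\omega-mw_i)^2}{F_i}+w_i^2=\frac{(\omega-mw_e)^2}{F_e}+w_e^2 .
$$

Solving to order $c^{-2}$ gives Eq. (2) with $\lambda=mN/2$, $\Omega=w+N/2$ and

$$
\mathcal D_{\rm sheet}=N^2\lambda\nu-\frac{3Nm}{m^2-1}\,\Omega(\lambda-\Omega)^2+\tfrac12N^2\lambda\Omega .
$$

By Eq. (15), $G\simeq-Nm/[2(m^2-1)]$ for $N\to\infty$ at fixed $m$. Thus $\mathcal D_{\rm sheet}$ is exactly the leading term of Eq. (3) at fixed $m$ and $\Omega/N$.

### Values quoted in the main text

For $m=N/2$ and $w=-N/2$, the entries of the table follow from $C=\mathcal D/(4N^2\lambda\nu)$. The required sums are $(g_1,\bar g)=(-1.9396,\ 0.5533)$ for $N=8$ and $(-3.5235,\ 1.0386)$ for $N=12$.

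For the heptagon, $\Omega=3$, $\lambda=6$ and $g_1=-1.57906$. The identities $\sum_{n=0}^{6}g_n=0$ and $g_0=\ln7$ give $\bar g-g_1=-\frac14\ln7-\frac32g_1=1.88212$. Hence $\mathcal D=162(\bar g-g_1)-189\simeq115.9$.

## References

1. A. W. Baggaley and N. G. Parker, Phys. Rev. A **97**, 053608 (2018).
2. L. Giacomelli and I. Carusotto, SciPost Phys. **14**, 025 (2023); arXiv:2110.10588.
3. D. Hernández-Rajkov *et al.*, Nat. Phys. **20**, 939 (2024); arXiv:2303.12631.
4. T. H. Havelock, Philos. Mag. **11**, 617 (1931).
5. H. Aref, J. Fluid Mech. **290**, 167 (1995).
6. M. Caldara, A. Richaud, M. Capone and P. Massignan, SciPost Phys. **17**, 076 (2024); arXiv:2403.11987.
7. L. D. Landau and E. M. Lifshitz, *Fluid Mechanics*, 2nd ed., §84, Problem 1.
8. M. Śliwiński, K. Xhani and G. Wlazłowski, arXiv:2609.01831 (2026).
9. S. G. Llewellyn Smith, T. Chu and Z. Hu, *Equations of motion for weakly compressible point vortices*, Phil. Trans. R. Soc. A **380** (2022).
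10. F. G. Leppington, J. Fluid Mech. **559**, 45 (2006).
11. D. G. Crowdy and V. S. Krishnamurthy, Phys. Rev. Fluids **2**, 114701 (2017).
12. G. O'Reilly and D. I. Pullin, J. Fluid Mech. **493**, 231 (2003).
13. M. del Pino, R. Juneman and M. Musso, arXiv:2507.18590 (2025).
14. V. N. Popov, Sov. Phys. JETP **37**, 341 (1973).
15. J.-M. Duan, Phys. Rev. B **49**, 12381 (1994).
16. D. S. Schmidt, Regul. Chaotic Dyn. **9**, 519 (2004).
17. D. T. Son and M. Wingate, Ann. Phys. **321**, 197 (2006).
18. B. Horn, A. Nicolis and R. Penco, J. High Energy Phys. **10** (2015) 153.
19. T. Damour and G. Schäfer, J. Math. Phys. **32**, 127 (1991).
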